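# Sobaje's theorem on support varieties from a single congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a classical group $G$ in large characteristic, Sobaje described the support variety of a simple $G$-module over the Frobenius kernel $G_{(r)}$ in terms of support varieties over $G_{(1)}$. We give a short proof from Steinberg's tensor product theorem and linear algebra. Modulo an ideal that does not affect freeness, the action of a one-parameter subgroup is the identity plus a sum of linear terms. The theorem is read off from one coefficient.

## 1. The theorem

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $G\subseteq SL_n$ be a simple special linear, special orthogonal or symplectic group in its natural representation, with Lie algebra $\mathfrak g$. Fix a maximal torus $T$ and a system of positive roots, with half-sum $\rho$. Write $L(\lambda)$ for the simple module of highest weight $\lambda$. A weight $\mu\in X(T)$ is *restricted* if $0\le\langle\mu,\alpha^\vee\rangle\le p-1$ for all simple roots $\alpha$. All modules are finite-dimensional.

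For $\xi\in\mathfrak g$ with $\xi^p=0$, the map
$$t\mapsto\exp(t\xi)=\sum_{m<p}t^m\xi^m/m!$$
is a homomorphism $\mathbb G_a\to G$. Let $C_r$ be the variety of commuting tuples $\beta=(\beta_0,\dots,\beta_{r-1})$ of such elements, and put
$$e_\beta(t)=\prod_{j=0}^{r-1}\exp(t^{p^j}\beta_j).$$
For a rational representation $\pi:G\to GL(M)$, let $\theta_\beta\in\operatorname{End}(M)$ be the coefficient of $t^{p^{r-1}}$ in $\pi(e_\beta(t))$. In the notation of [So1], this is the action of $d\exp_{\underline\beta}(u_{r-1})$.

Call an operator $x$ with $x^p=0$ *free* if all its Jordan blocks have size $p$. The support variety of $M$ over $G_{(r)}$ is
$$V_r(M)=\{\beta\in C_r:\ \theta_\beta\text{ is not free}\}.$$
This is the variety $V_{G_{(r)}}(M)$ of [So1]. Suslin, Friedlander and Bendel [SFB1, SFB2] showed that it is homeomorphic to the cohomological support variety. Our proof uses only the displayed definition.

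Put $N=\sum_{\alpha>0}\langle\rho,\alpha^\vee\rangle$.

**Theorem.** *Let $p>N$ be odd, and let $\lambda=\sum_i p^i\lambda_i$ with every $\lambda_i$ restricted. Then for all $r\ge1$,*
$$V_r(L(\lambda))=\{\beta\in C_r:\ \beta_{r-1-i}\in V_1(L(\lambda_i))\text{ for }0\le i<r\}.$$

Sobaje [So1, Theorem 3.2] proved this formula for $p>hc$, where $h$ is the Coxeter number and $c$ is a constant from [CLN, 6.1]. The two bounds are as follows.

| Type | $hc$ | $N$ | $hc-N$ |
|---|---|---|---|
| $A_\ell$, $\ell\ge1$ | $(\ell+1)^3/4$ | $\ell(\ell+1)(\ell+2)/6$ | $(\ell+1)(\ell^2+2\ell+3)/12$ |
| $B_\ell$, $\ell\ge2$ | $\ell^2(\ell+1)$ | $\ell(\ell+1)(4\ell-1)/6$ | $\ell(\ell+1)(2\ell+1)/6$ |
| $C_\ell$, $\ell\ge2$ | $\ell^3$ | $\ell(\ell+1)(4\ell-1)/6$ | $\ell(\ell-1)(2\ell-1)/6$ |
| $D_\ell$, $\ell\ge3$ | $\ell(\ell-1)^2$ | $\ell(\ell-1)(2\ell-1)/3$ | $\ell(\ell-1)(\ell-2)/3$ |

In every case $hc>N$ and $hc\ge2$, so the statement above contains Sobaje's theorem in full.

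### Previous work

Besides Steinberg's theorem, the proof in [So1] uses:

1. an inductive computation in distribution algebras that linearizes $\theta_\beta$ [So1, Proposition 2.3];
2. invariance of freeness under adding products of commuting $p$-nilpotent operators [SFB2, Lemma 6.4];
3. the tensor product property $V_r(M\otimes M')=V_r(M)\cap V_r(M')$ [SFB2, Theorem 7.2];
4. stability of nilpotent orbits under the Frobenius map;
5. invariance of freeness under adding a commuting operator $y$ with $y^{p-1}=0$, due to Carlson, Lin and Nakano [CLN, Proposition 8];
6. a degree bound for one-parameter subgroups [F1, Proposition 2.7], based on [CLN, 4.6], together with estimates for inverse Cartan matrices [CLN, 6.1].

Later work extends the exponential description of one-parameter subgroups to reductive groups [So2, So3] and builds a support theory on the linearized operator [F2, F3]. I know of no earlier proof that dispenses with items 1–4.

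### What is new

The proof below needs none of items 1–4 as input, and it proves what it needs of items 5 and 6 in a few lines each.

The new step is to work on all of $L(\lambda)$ at once, modulo the span $J$ of the elements $y$ with $y^{p-1}=0$ in a suitable commutative algebra. This ideal contains every nonlinear term of every exponential. By the identity $4xy=(x+y)^2-(x-y)^2$, it also contains every cross term, whether between two exponentials or between two tensor factors. Items 1–3 thus collapse into the one-line congruence $(*)$ of §3. Item 4 disappears because we apply Frobenius to the representing matrices rather than to $G$.

The idea of combining Steinberg's theorem with items 5 and 6 is Sobaje's. The smaller constant $N$ is only a by-product of evaluating the degree bound directly, and could also be extracted from his argument.

Apart from basic facts about roots and highest weights, we quote two textbook results.

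* **Steinberg's theorem** [J, II.3.17]. If the $\lambda_i$ are restricted, then $L(\sum p^i\lambda_i)\cong\bigotimes L(p^i\lambda_i)$.
* Every nilpotent element of $\mathfrak g$ is $G$-conjugate to an element of $\bigoplus_{\alpha>0}\mathfrak g_\alpha$ [B, 14.25–14.26].

## 2. Three lemmas

In §2 and §3, $p>N$ is odd. By Jordan form, an operator $x$ on $M$ with $x^p=0$ is free if and only if $\ker x=x^{p-1}M$. In that case also $\ker x^{p-1}=xM$.

Part (a) of the first lemma is item 5 above.

**Lemma 1.** *Let $A\subseteq\operatorname{End}(M)$ be a commutative subalgebra, and let $J$ be the span of $\{y\in A:y^{p-1}=0\}$, which is an ideal of $A$. Let $x\in A$ satisfy $x^p=0$.*

*(a) If $z\in x+J$, then $z^p=0$, and $z$ is free if and only if $x$ is free.*

*(b) If $y\in A$ and $y^p=0$, then $xy\in J$.*

*Proof.* (a) Adding one spanning element at a time, we may assume that $(x-z)^{p-1}=0$. Then $z^p=x^p-(x-z)^p=0$. In characteristic $p$ we have $(x-z)^{p-1}=\sum_{i=0}^{p-1}x^iz^{p-1-i}$. Hence $b=-\sum_{i=0}^{p-2}x^iz^{p-2-i}$ satisfies
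$$x^{p-1}=zb,\qquad z^{p-1}=xb.$$

By symmetry it suffices to rule out that $x$ is free and $z$ is not. In that case $x$ acts nilpotently on the nonzero space $\ker z/z^{p-1}M$. So there is a vector $v\in\ker z$ with
$$v\notin z^{p-1}M,\qquad xv\in z^{p-1}M=xbM.$$
Thus $v\in bM+\ker x$. Since $\ker x=x^{p-1}M\subseteq bM$, we can write $v=bw$. Now $x^{p-1}w=zv=0$, so $w\in xM$. Therefore $v\in xbM=z^{p-1}M$, a contradiction.

(b) We have $4xy=(x+y)^2-(x-y)^2$. Both squares lie in $J$, because $(x\pm y)^p=0$ and $2(p-1)\ge p$. ∎

**Lemma 2.** *Let $\pi$ be the representation on $L(\mu)$, with $\mu$ restricted. Let $\xi\in\mathfrak g$ satisfy $\xi^p=0$, and write*
$$f(t)=\pi(\exp t\xi)=1+a_1t+a_2t^2+\cdots.$$
*Then $a_1^p=0$, and $a_m^{p-1}=0$ for every $m\ge2$.*

*Proof.* We first show that $\deg f<p(p-1)$. After conjugating, we may assume that $\xi$ is a sum of positive root vectors. The cocharacter $\tau=\sum_{\alpha>0}\alpha^\vee$ satisfies $\langle\alpha,\tau\rangle=2\operatorname{ht}(\alpha)\ge2$ for all $\alpha>0$. So the matrix $s^{-2}\tau(s)\xi\tau(s)^{-1}$ is polynomial in $s$. The same then holds for its exponential
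$$g(s)=\tau(s)\exp(s^{-2}\xi)\tau(s)^{-1}.$$
Since $G\subseteq SL_n$, regular functions on $G$ are polynomials in the matrix entries. Hence $\pi(g(s))$ is polynomial in $s$.

Choose a basis of $L(\mu)$ consisting of vectors of weights $\nu_1,\nu_2,\dots$. The $(i,j)$ entry of $\pi(g(s))$ is $s^{\langle\nu_i-\nu_j,\tau\rangle}f_{ij}(s^{-2})$. All weights lie between $w_0\mu$ and $\mu$, where $w_0$ is the longest element of the Weyl group, and $w_0\tau=-\tau$. So whenever $f_{ij}\ne0$,
$$\deg f_{ij}\le\tfrac12\langle\nu_i-\nu_j,\tau\rangle\le\langle\mu,\tau\rangle\le(p-1)N<p(p-1).$$

Next, $f(s)f(t)=f(s+t)$ gives $a_la_m=\binom{l+m}{m}a_{l+m}$. In particular $a_1^m=m!\,a_m$, so $a_1^p=0$.

If $2\le m<p$, then $a_m^{p-1}$ is a scalar multiple of $a_1^{m(p-1)}=0$. If $m\ge p$, then $a_m^{p-1}$ is a scalar multiple of $a_{m(p-1)}$, which vanishes by the degree bound. ∎

The last lemma is classical.

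**Lemma 3.** *Let $x,y$ be operators on two nonzero spaces, with $x^p=0$ and $y^p=0$. Then $x\otimes1+1\otimes y$ has $p$-th power zero, and it is free if and only if $x$ or $y$ is free.*

*Proof.* A pair of Jordan blocks of sizes $a,b\le p$ contributes the summand $k[X,Y]/(X^a,Y^b)$, on which the operator is multiplication by $X+Y$. We have $(X+Y)^p=X^p+Y^p$, which acts as zero.

If $a=p$, then $(X^a,Y^b)=((X+Y)^p,Y^b)$, so the operator is free on this summand. The same holds if $b=p$. If $a,b<p$, the dimension $ab$ is prime to $p$, so the operator is not free on this summand. ∎

## 3. Proof of the theorem

Write $\lambda=\sum_{i=0}^q p^i\lambda_i$, adding zero digits so that $q\ge r-1$. Let $\pi_i$ be a matrix representation affording $L(\lambda_i)$.

For a matrix $a$, let $a^{(i)}$ be obtained by raising each entry to the power $p^i$. This applies an automorphism of $k$ to the entries, so it preserves sums, products and the Jordan type of a nilpotent matrix. The representation $g\mapsto\pi_i(g)^{(i)}$ is irreducible of highest weight $p^i\lambda_i$. By Steinberg's theorem, $L(\lambda)$ is therefore afforded by
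$$\pi(g)=\pi_0(g)\otimes\pi_1(g)^{(1)}\otimes\cdots\otimes\pi_q(g)^{(q)}.$$

Fix $\beta\in C_r$. For $0\le i\le q$ and $0\le j<r$, write $\pi_i(\exp t\beta_j)=\sum_m a_{ijm}t^m$. Define
$$E_{ij}(t)=\sum_m\bigl(1\otimes\cdots\otimes a_{ijm}^{(i)}\otimes\cdots\otimes1\bigr)t^m=1+X_{ij}t+\cdots,$$
where $a_{ijm}^{(i)}$ acts on the factor indexed by $i$.

Since the $\beta_j$ commute, $E_{ij}(s)$ and $E_{i'j'}(t)$ commute for all indices and all $s,t\in k$. Their coefficients therefore generate a commutative algebra $A$. Let $J\subseteq A$ be the ideal of Lemma 1.

By Lemma 2, $X_{ij}^p=0$ and $E_{ij}(t)\equiv1+X_{ij}t$ modulo $J[t]$. By Lemma 1(b), the product of any two of the $X_{ij}$ lies in $J$. So, modulo $J[t]$,
$$\pi(e_\beta(t))=\prod_{i,j}E_{ij}\bigl(t^{p^{i+j}}\bigr)\equiv\prod_{i,j}\bigl(1+X_{ij}t^{p^{i+j}}\bigr)\equiv1+\sum_{i,j}X_{ij}t^{p^{i+j}}.\tag{$*$}$$
Taking the coefficient of $t^{p^{r-1}}$ gives
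$$\theta_\beta\equiv\sum_{i=0}^{r-1}X_{i,\,r-1-i}\pmod J.$$

By Lemma 1(a), $\theta_\beta$ is free if and only if this sum is free. The summands act on distinct tensor factors, the $i$-th by
$$a_{i,r-1-i,1}^{(i)}=d\pi_i(\beta_{r-1-i})^{(i)}.$$
The factors with $i\ge r$ carry the zero operator, which is not free.

By repeated use of Lemma 3, the sum is non-free exactly when $d\pi_i(\beta_{r-1-i})$ is non-free for every $i<r$. This is the condition that $\beta_{r-1-i}\in V_1(L(\lambda_i))$ for every $i<r$. ∎

## 4. Remarks

These remarks are not used in the proof.

**Spin digits.** For $G=SO_n$, the $p$-adic digits of a dominant weight may be weights of $\mathrm{Spin}_n$ only. The proof covers this case too.

Since $p$ is odd, $\mathrm{Spin}_n\to SO_n$ induces isomorphisms on Frobenius kernels and on maximal unipotent subgroups. So each $t\mapsto\exp(t\xi)$ lifts uniquely to a homomorphism into $\mathrm{Spin}_n$. Commuting homomorphisms have commuting lifts, because the commutator maps the connected variety $\mathbb G_a^2$ into the finite kernel. The curve $g(s)$ of Lemma 2 lies in a maximal unipotent subgroup, so its lift is still regular at $s=0$. The rest is unchanged.

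**The prime 2.** The inequality $p>N$ allows $p=2$ only in rank one. For $SL_2=Sp_2$ and $p=2$, each simple module is a tensor product of twists $(k^2)^{(i)}$ of the natural module. On such a twist $\theta_\beta=\beta_{r-1-i}^{(i)}$ if $i<r$, and $\theta_\beta=0$ otherwise. The formula in this extra case follows at once from the tensor product property (item 3 of §1).

**Some hypothesis on $p$ is necessary.** Take $p=2$, $r=2$ and $G=SL(R)\cong SL_4$, where $R=k[a,b]/(a^2,b^2)$. Let $\beta_0,\beta_1$ be multiplication by $a,b$ respectively. On the six-dimensional module $L(\omega_2)=\Lambda^2R$,
$$\theta_\beta(v\wedge w)=(bv\wedge w+v\wedge bw)+av\wedge aw.$$
The expression in parentheses is the action of $\beta_1$. Its image is spanned by $a\wedge b+1\wedge ab$ and $b\wedge ab$, so it has rank $2$ and is not free. But $\theta_\beta$ sends $1\wedge a$, $1\wedge b$, $1\wedge ab$ to the independent vectors
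$$a\wedge b+1\wedge ab,\qquad a\wedge ab,\qquad b\wedge ab,$$
so it is free. Thus $\beta_1\in V_1(L(\omega_2))$ while $\beta\notin V_2(L(\omega_2))$, and the formula fails. We do not claim that the bound $p>N$ is optimal.
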